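\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Stationary meteor process on $\Z^d$]{A short construction of the stationary meteor process on $\Z^d$}
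\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the meteor process, each vertex of a graph hands its mass to its neighbors at the times of a Poisson process. Burdzy showed that the stationary meteor processes on discrete tori converge to a stationary meteor process on $\Z^d$. A short proof of this theorem is given for every $d\geq 1$. It rests on three elementary identities for a single step of the dual process. The same calculation yields the covariances of the stationary distribution and convergence to it from shift invariant initial distributions.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Place a non-negative mass at every vertex of a graph and let ``meteors'' fall on the vertices according to independent Poisson processes of rate 1. A meteor empties the vertex that it strikes, and the displaced mass is shared equally by the adjacent vertices. This is the meteor process of Billey, Burdzy, Pal and Sagan \cite{BBPS}. Burdzy \cite[Thm.~3.1]{B} proved that its stationary versions on the tori $\calC_k^d$ converge, as $k\to\infty$, to a stationary process on $\Z^d$.

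The purpose of this paper is to give a short and self-contained proof of that theorem. Section \ref{sec:pre} sets up the process and its dual. The theorem is proved in Section \ref{st_ex}, where the first two moments of the stationary distribution are also found. Convergence to the stationary distribution is the subject of Section \ref{st_conv}. Together, these sections cover Theorems 3.1, 3.4 and 4.1 of \cite{B} and their corollaries.

The model is older than its present name. It is the potlatch process of Spitzer \cite{S} and Liggett and Spitzer \cite{LS}, and its dual is the smoothing process; see also \cite{HL} and \cite[Ch.~IX]{L}. Liggett and Spitzer constructed shift invariant stationary distributions on $\Z^d$, computed their covariances and proved convergence from ergodic initial distributions. Priority for the three theorems mentioned above is assigned to \cite{LS,HL} in \cite{BB}. We claim only a simplification of the proofs.

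There are several known routes to the limit of the tori. The one in \cite{B} combines a multiscale coupling of two random walks with the covariance formulas of \cite{BBPS}. Alternatively, one can take subsequential limits, control their second moments and identify them by the ergodic theory of \cite{LS}. The route closest to ours is that of Banerjee and Burdzy \cite{BB}. They showed that the Dirichlet energy of the smoothing process is non-increasing, found its sharp rate of decay on tori, and transferred the resulting bounds to $\Z^d$. Their estimates require spectral theory, a renewal representation and bounds on convolution series.

Our main observation is that a crude bound, $1/t$ for the expected energy at time $t$, is all that is needed, and that a few lines of algebra give this bound on all tori and on $\Z^d$ at once. The proof of the main theorem therefore uses no random walk, spectral or renewal estimates, no compactness argument and no classification of stationary distributions. Even the existence and uniqueness of the stationary distribution on a torus come out of the argument.

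The ingredients have the following sources. Duality and the martingale property of the total mass of the dual are classical \cite{LS,L}. The exact loss of energy in one step, and its use in computing the variance of that martingale on finite graphs, can be found in Elboim, Peres and Peretz \cite[Sect.~2]{EPP}. They also obtained a $1/t$ bound, for the energy normalized by the volume, from a differential inequality. The idea of bounding the time integral of the energy by an initial $\ell^2$ norm goes back to Aldous and Lanoue \cite[Prop.~4]{AL}, and it was adapted to finite smoothing processes in \cite{BB}.

\section{Construction and basic properties}\label{sec:pre}

The material in this section is standard. It is included so that the paper can be read on its own.

Fix $d\geq1$ and let $K_n=\{1,\dots,n\}^d$. For $3\leq k<\infty$, we realize the torus $\calC_k^d=(\Z/k\Z)^d$, with its nearest neighbor edges, on the vertex set $V_k=K_k-(\lfloor k/2\rfloor,\dots,\lfloor k/2\rfloor)$. The value $k=\infty$ will refer to the lattice $V_\infty=\Z^d$. Note that $V_k\uparrow\Z^d$ and that all of these graphs are regular of degree $2d$. We write $x\lra y$ for adjacent vertices, and we drop the index $k$ when it is fixed.

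Let $\ip fg=\sum_x f(x)g(x)$ whenever one of the two functions has finite support. Let $\delta_x$ be the indicator of $\{x\}$ and let $\Delta g(x)=\frac1{2d}\sum_{y\lra x}g(y)-g(x)$. The operator $\Delta$ is symmetric. For finitely supported $g$, put
\begin{align*}
S(g)=\sum_x g(x),\qquad \|g\|^2=\ip gg,\qquad
\calE(g)=-\ip g{\Delta g}=\frac1{2d}\sum_{\{x,y\}:\,x\lra y}(g(x)-g(y))^2 .
\end{align*}
We call $\calE(g)$ the energy of $g$. Note that $S(\Delta g)=0$ and $\calE(\delta_x)=1$.

Let $N^x$, $x\in\Z^d$, be independent rate 1 Poisson processes on the whole real line. Their points will be called hits. The same hits are used for all of our graphs: the graph with index $k$ uses $N^x$, $x\in V_k$. A hit at $x$ turns a mass configuration $m$ into $m+m(x)\Delta\delta_x$. We denote the resulting meteor process by $\calM_t=\{M^x_t,\ x\in V_k\}$. The adjoint of this operation is
\begin{align*}
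A_xg=g+\Delta g(x)\,\delta_x ,
\end{align*}
which replaces $g(x)$ with the average of $g$ over the neighbors of $x$. Indeed,
\begin{align}\label{adj}
\ip{m+m(x)\Delta\delta_x}{g}=\ip mg+m(x)\Delta g(x)=\ip m{A_xg}.
\end{align}

For $s\leq t$ and finitely supported $f$, let $H_{s,t}f=H^k_{s,t}f$ be obtained from $f$ by applying $A_x$ for each hit in the time interval $(s,t]$, where $x$ is the location of the hit, and \emph{the latest hit is applied first}.

To see that this makes sense on $\Z^d$, we use the graphical method of Harris \cite{H}, as in \cite[Prop.~2.1]{B}. Let $F$ be a finite set containing the support of $f$. Scan the hits backward from time $t$ to time $s$, keeping track of a set $R$ which is initially $F$. Call a hit \emph{relevant} if its location is in $R$ or adjacent to $R$, and in that case add the location to $R$. The current function always vanishes outside the current $R$, so the other hits have no effect on it. After $j$ relevant hits, the next one arrives at rate at most $(2d+1)(|F|+j)$. By comparison with a Yule process, the number of relevant hits has finite moments of all orders. Enlarging $F$ or $(s,t]$ can only add relevant hits, so, a.s., their number is finite for all $F$, $s$ and $t$ simultaneously. The operators $H_{s,t}$ are thus well defined. They are linear, they preserve non-negativity, they do not increase the supremum norm, and $H_{r,t}=H_{r,s}H_{s,t}$ for $r\leq s\leq t$.

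\begin{proposition}\label{basic}
(i) (Duality) Given $\calM_s$, there is a unique meteor process on $[s,\infty)$, and it is given by
\begin{align}\label{dual}
M^x_t=\ip{\calM_s}{H_{s,t}\delta_x}.
\end{align}

(ii) (Locality) Fix $x\in\Z^d$ and $s<T$. There exist an a.s.\ finite set $R\subset\Z^d$ and an a.s.\ finite $\kappa$ such that for all $t\in[s,T]$ and $k\geq\kappa$,
\begin{align*}
0\leq H^k_{s,t}\delta_x=H^\infty_{s,t}\delta_x\leq\bone_R .
\end{align*}

(iii) (Dynkin's formula) Let $f$ have finite support and let $h_t=H_{-t,0}f$ for $t\geq0$. Suppose that $|\Phi(g)|\leq c(1+S(|g|)^2)$ for some constant $c$ and all finitely supported $g$, and let $L\Phi(g)=\sum_x(\Phi(A_xg)-\Phi(g))$. Then $\Phi(h_t)-\int_0^tL\Phi(h_u)\,du$ is a martingale.
\end{proposition}

\begin{proof}
(i) If $\calM$ follows the rules of the meteor process then $u\mapsto\ip{\calM_u}{H_{u,t}\delta_x}$ can change only at finitely many hits in $(s,t]$, and by \eqref{adj} it does not change at any of them. This proves \eqref{dual}. Conversely, the right hand side of \eqref{dual} is right continuous in $t$, and it changes only at hits at $x$ or its neighbors. It makes the prescribed jumps, by \eqref{adj}, because $H_{s,t}=H_{s,t-}A_y$ when $y$ is hit at time $t$.

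(ii) Let $R$ be the final set in the scan of $(s,T]$ on $\Z^d$ with $F=\{x\}$. It contains all the sets that occur in the scans of $(s,t]$, $t\leq T$. Choose $\kappa$ so that $V_\kappa$ contains $R$ and all its neighbors. For $k\geq\kappa$, a vertex of $R$ has the same neighbors in the torus as in $\Z^d$. Hence the same hits are relevant in the two graphs and they have the same effect.

(iii) Since the time reversed hits are again Poisson, $h$ is (a version of) the Markov chain which jumps from $g$ to $A_xg$ at rate 1 for each $x$. The claim holds for the chain stopped at the $n$-th relevant hit, because that chain visits only finitely many states. On $[0,t]$, both $|\Phi(h_u)|$ and $|L\Phi(h_u)|$ are bounded by a polynomial in the number of relevant hits in $(-t,0]$. So we can let $n\to\infty$, by dominated convergence.
\end{proof}

\section{Stationary distribution on $\Z^d$}\label{st_ex}

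For $k<\infty$, let $Q_k$ be the stationary distribution of the meteor process $\calM^k_t=\{M^{k,x}_t,\ x\in V_k\}$ on $\calC_k^d$ with total mass $k^d$. Its existence and uniqueness, known from \cite[Thm.~3.2]{BBPS}, will be proved again below. We extend configurations from $V_k$ to $\Z^d$ periodically, so that $Q_k$ becomes a distribution on $\R^{\Z^d}$. This space carries the product topology, with the metric
\begin{align*}
\rho(f,g)=\sum_{x\in\Z^d}2^{-|x|}\,(|f(x)-g(x)|\land1).
\end{align*}

\begin{theorem}\label{main}
Let $d\geq1$.

(i) As $k\to\infty$, the distributions $Q_k$ converge weakly to a distribution $Q_\infty$, which is stationary for the meteor process on $\Z^d$.

(ii) Let $\calM^k$ have the initial distribution $Q_k$, for $3\leq k\leq\infty$. Then $\calM^k$ converges weakly to $\calM^\infty$ in the Skorokhod space $D([0,\infty),\R^{\Z^d})$. Moreover, the processes can be constructed on one probability space so that $\sup_{0\leq t\leq T}\rho(\calM^k_t,\calM^\infty_t)\to0$ in probability, for every $T<\infty$.
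\end{theorem}

Here is the plan of the proof. Put mass 1 on every vertex at time $-t$ and observe the mass at $x$ at time 0. This is a martingale in $t$, and the variance that it has yet to accumulate is equal to the expected energy of the dual process. The latter is at most $1/t$, whatever the size of the graph. So the stationary mass at $x$ is determined, up to a small error, by the hits in a bounded time interval, and in such an interval a large torus cannot be distinguished from $\Z^d$. The estimate is contained in the following lemma, whose proof closes this section.

\begin{lemma}\label{energy}
Let $3\leq k\leq\infty$, let $f$ be a finitely supported function on $V_k$, and put $h_t=H_{-t,0}f$ and $e(t)=\E\calE(h_t)$. Then $S(h_t)$ is a martingale and
\begin{align}
\E(S(h_u)-S(h_t))^2&=e(t)-e(u), && 0\leq t\leq u,\label{incr}\\
e(t)&\leq\frac{\|f\|^2+\calE(f)}{2t}, && t>0.\label{decay}
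\end{align}
In particular, $e(t)\leq1/t$ if $f=\delta_x$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Step 1}.
Fix $3\leq k\leq\infty$ and let $X^k_t(x)=S(H^k_{-t,0}\delta_x)$. By \eqref{dual}, $X^k_t$ is the configuration at time 0 if all masses are equal to 1 at time $-t$. By Lemma \ref{energy}, $X^k_t(x)$ converges in $L^2$ to some $W^k(x)\geq0$ as $t\to\infty$, and
\begin{align}\label{unif}
\E\big(W^k(x)-X^k_t(x)\big)^2\leq1/t .
\end{align}
The field $W^k$ is independent of the hits after time 0. Let $\calM^k$ be the meteor process driven by those hits, with $\calM^k_0=W^k$. For fixed $u\geq0$, we have
\begin{align*}
\ip{X^k_t}{H_{0,u}\delta_x}=S(H_{-t,0}H_{0,u}\delta_x)=S(H_{-t,u}\delta_x).
\end{align*}
The left hand side is a finite sum, so it converges in probability to $M^{k,x}_u$ as $t\to\infty$. The right hand side, as a field indexed by $x$, has the same distribution as $X^k_{t+u}$. Hence $\calM^k_u$ is distributed as $W^k$, that is, the distribution of $W^k$ is stationary. For $k=\infty$, we call it $Q_\infty$.

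\medskip

{\it Step 2}.
Suppose that $k<\infty$. Mass is conserved, so $W^k$ has total mass $k^d$. Let $\xi$ be independent of the hits and have any stationary distribution with total mass $k^d$. Write $h_t=H_{-t,0}\delta_x$. If the process starts from $\xi$ at time $-t$ then its mass at $x$ at time 0 is $\ip\xi{h_t}$. Both $\xi/k^d$ and $1/k^d$ are probability vectors on a finite connected graph, so for some constant $c_k$,
\begin{align*}
|\ip\xi{h_t}-X^k_t(x)|\leq k^d(\max h_t-\min h_t)\leq c_k\,\calE(h_t)^{1/2}.
\end{align*}
This tends to 0 in $L^2$, by \eqref{decay}. Thus the configuration at time 0, which is distributed as $\xi$ for every $t$, converges in probability to $W^k$. We conclude that $Q_k$ exists, is unique, and is the distribution of $W^k$.

\medskip

{\it Step 3}.
Fix $x\in\Z^d$ and $\eps,t>0$. By \eqref{unif} and Chebyshev's inequality, for all $k$ such that $x\in V_k$,
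\begin{align*}
\P\big(|W^k(x)-W^\infty(x)|>2\eps\big)\leq\frac2{t\eps^2}+\P\big(X^k_t(x)\ne X^\infty_t(x)\big).
\end{align*}
The last term tends to 0 as $k\to\infty$, by Proposition \ref{basic} (ii). Since $t$ is arbitrary, $W^k(x)\to W^\infty(x)$ in probability. This holds for every $x$, so part (i) follows.

\medskip

{\it Step 4}.
Fix $x$ and $T$, and take $R$ and $\kappa$ from Proposition \ref{basic} (ii), with $s=0$. By \eqref{dual}, on the event $\{\kappa\leq k\}$,
\begin{align*}
\sup_{0\leq t\leq T}|M^{k,x}_t-M^{\infty,x}_t|\leq\sum_{y\in R}|W^k(y)-W^\infty(y)| .
\end{align*}
The set $R$ is finite and does not depend on $k$, so the sum tends to 0 in probability, by Step 3. Since $\sum_x2^{-|x|}<\infty$, we obtain $\sup_{0\leq t\leq T}\rho(\calM^k_t,\calM^\infty_t)\to0$ in probability. Uniform convergence on compact time intervals implies convergence in the Skorokhod topology, so part (ii) is proved.
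\end{proof}

The moment formulas of \cite[Thm.~3.4]{B} are an immediate consequence. They hold exactly on every torus, not only in the limit.

\begin{theorem}\label{moments}
Let $3\leq k\leq\infty$. For every finitely supported $f$ on $V_k$,
\begin{align}\label{var}
\E_{Q_k}\ip{\calM_0}f=S(f),\qquad \Var_{Q_k}\ip{\calM_0}f=\calE(f).
\end{align}
In particular, $\E_{Q_k}M^x_0=1$, and $\Cov_{Q_k}(M^x_0,M^y_0)$ is equal to $1$ if $x=y$, to $-1/(2d)$ if $x\lra y$, and to $0$ for all other $x,y\in V_k$.
\end{theorem}

\begin{proof}
By linearity, $\ip{W^k}f$ is the $L^2$ limit of the martingale $S(H_{-u,0}f)$, which starts from $S(f)$. Take $t=0$ in \eqref{incr}, let $u\to\infty$ and use \eqref{decay} to obtain \eqref{var}. By polarization, the covariance is $-\ip{\delta_x}{\Delta\delta_y}$.
\end{proof}

\begin{corollary}
Under $Q_\infty$, the mass in $K_n$ has mean $n^d$ and variance $n^{d-1}$.
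\end{corollary}

\begin{proof}
Apply \eqref{var} to $f=\bone_{K_n}$ and note that $2dn^{d-1}$ edges leave $K_n$.
\end{proof}

It remains to prove the lemma. The point is that one step of the dual process adds the same quadratic term to $S^2$ and to $\|\cdot\|^2$, and removes exactly that amount from the energy.

\begin{proof}[Proof of Lemma \ref{energy}]
Let $g$ have finite support and write $a_x=\Delta g(x)$, so that $A_xg=g+a_x\delta_x$. Then
\begin{align}
S(A_xg)&=S(g)+a_x,\label{id1}\\
\|A_xg\|^2&=\|g\|^2+2g(x)a_x+a_x^2,\label{id2}\\
\calE(A_xg)&=\calE(g)-2a_x\Delta g(x)+a_x^2\,\calE(\delta_x)=\calE(g)-a_x^2.\label{id3}
\end{align}
We have $\sum_xa_x=0$ and $\sum_xg(x)a_x=-\calE(g)$. Summation over $x$ therefore gives
\begin{align*}
LS=0,\qquad L(S^2+\calE)=0,\qquad L(\|\cdot\|^2+\calE)=-2\calE .
\end{align*}
We apply Proposition \ref{basic} (iii) to each of these formulas. By the first one, $S(h_t)$ is a martingale. By the second one, $\E S(h_t)^2+e(t)$ is constant, which proves \eqref{incr}. In particular, $e$ is non-increasing. The third formula now yields
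\begin{align*}
2t\,e(t)\leq2\int_0^te(u)\,du=\|f\|^2+\calE(f)-\E\big(\|h_t\|^2+\calE(h_t)\big)\leq\|f\|^2+\calE(f).
\end{align*}
This is \eqref{decay}.
\end{proof}

\begin{remark}
By \eqref{id1} and \eqref{id3}, the quadratic variation of $S(h_t)$ is $\calE(f)-\calE(h_t)$, which never exceeds $\calE(f)$. The Burkholder--Davis--Gundy inequality and Fatou's lemma give $\E_{Q_k}|\ip{\calM_0}f-S(f)|^p\leq c_p\,\calE(f)^{p/2}$ for all $p\geq2$, with $c_p$ depending only on $p$. This includes the uniform bound on the third moment which is derived in \cite{B} with the help of computer algebra.
\end{remark}

\section{Convergence to stationary distribution}\label{st_conv}

In this section $k=\infty$, and the initial configuration is non-negative and independent of the hits. The next theorem contains \cite[Thm.~4.1]{B}, where the variance in \eqref{hyp} is assumed to be at most $cn^\alpha$ with $\alpha<2d$. Initial distributions which are not shift invariant are treated in \cite{CKP}.

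\begin{theorem}\label{conv}
Suppose that the distribution of $\calM_0$ is shift invariant, $\E M^\bzero_0=1$, $\Var M^\bzero_0<\infty$, and
\begin{align}\label{hyp}
\Var\Big(\sum_{x\in K_n}M^x_0\Big)=o(n^{2d}),\qquad n\to\infty.
\end{align}
Then $\calM_t$ converges in distribution to $Q_\infty$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Let $\xi=\calM_0$ and $\eta=\xi-1$. By \eqref{dual} and a time shift, $\calM_t$ has the same distribution as the field
\begin{align*}
\ip\xi{H_{-t,0}\delta_x}=X^\infty_t(x)+\ip\eta{H_{-t,0}\delta_x},\qquad x\in\Z^d.
\end{align*}
Fix $x$ and let $h_t=H_{-t,0}\delta_x$. In view of \eqref{unif}, it is enough to show that $\ip\eta{h_t}\to0$ in probability.

\medskip

{\it Step 1}.
For $\theta\in(-\pi,\pi]^d$, let $\wh g(\theta)=\sum_yg(y)\exp(i\theta\cdot y)$. Then $\wh{\Delta g}(\theta)=-\lambda(\theta)\wh g(\theta)$, where $\lambda(\theta)=1-\frac1d\sum_j\cos\theta_j$ is strictly positive for $\theta\ne\bzero$. Let $\Phi(g)=|\wh g(\theta)|^2+\calE(g)$. By \eqref{id3}, the quadratic terms cancel once again, and
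\begin{align*}
L\Phi(g)=\sum_y2\operatorname{Re}\Big(\overline{\wh g(\theta)}\,\Delta g(y)\exp(i\theta\cdot y)\Big)=-2\lambda(\theta)|\wh g(\theta)|^2 .
\end{align*}
Hence $v_\theta(t)=\E|\wh h_t(\theta)|^2$ satisfies
\begin{align*}
v_\theta(t)+e(t)=2-2\lambda(\theta)\int_0^tv_\theta(u)\,du .
\end{align*}
It follows that $v_\theta\leq2$. The right hand side is non-increasing and $e(t)\to0$, so $v_\theta(t)$ has a limit as $t\to\infty$. If $\theta\ne\bzero$ then $\int_0^\infty v_\theta(u)\,du\leq1/\lambda(\theta)$, so the limit is 0.

\medskip

{\it Step 2}.
The field $\eta$ is centered, square integrable and shift invariant. By the Herglotz theorem, its covariance function is the Fourier transform of a finite measure $\mu$ on $(-\pi,\pi]^d$. Thus $\E\ip\eta g^2=\int|\wh g|^2\,d\mu$ for every deterministic $g$ with finite support. Taking $g=\bone_{K_n}$, we see that the variance in \eqref{hyp} is at least $n^{2d}\mu(\{\bzero\})$, so $\mu(\{\bzero\})=0$. Since $\eta$ and $h_t$ are independent, Step 1 and bounded convergence give
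\begin{align*}
\E\ip\eta{h_t}^2=\int v_\theta(t)\,\mu(d\theta)\to0 .
\end{align*}
This completes the proof.
\end{proof}

Truncation removes the second moment assumption. This recovers the convergence result of \cite{LS} for our model, as well as \cite[Cor.~4.2]{B}.

\begin{corollary}
Suppose that $\E M^\bzero_0=1$ and that the distribution of $\calM_0$ is shift invariant and ergodic; for example, the initial masses may be i.i.d. Then $\calM_t$ converges in distribution to $Q_\infty$ as $t\to\infty$.
\end{corollary}

\begin{proof}
We keep the notation of the last proof. For $b>0$, let $\eta_b=\xi\land b-\E(\xi(\bzero)\land b)$. This field is bounded, centered and ergodic, so it satisfies the analogue of \eqref{hyp}, by the mean ergodic theorem. Step 2 shows that $\ip{\eta_b}{h_t}\to0$ in $L^2$. For every $y$, we have $\E|\eta(y)-\eta_b(y)|\leq2\E(\xi(\bzero)-b)^+$. The function $h_t$ is non-negative and independent of $\xi$, and $\E S(h_t)=1$. Therefore
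\begin{align*}
\limsup_{t\to\infty}\E|\ip\eta{h_t}|\leq2\E(\xi(\bzero)-b)^+ .
\end{align*}
Letting $b\to\infty$, we see that $\ip\eta{h_t}\to0$ in probability, as required.
\end{proof}

\end{document}
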